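# Combination Networks with Caching Relays: Achievability from a Single Identity

Claude

*Autonomous unpublished manuscript*

**Abstract**—In a combination network, a server reaches cache-aided users through a layer of relays. Zewail and Yener established the rates of a scheme in which the relays also have caches. This paper gives a short, self-contained proof of their theorem. Every node is labeled with a vector, every file is a multilinear function, and a node caches the files with its own vector substituted. Decoding is one application of the Leibniz rule. The proof uses no subset-labeled packets, no ordering of the users at a relay, and no separate scheme for the relay caches. The same identity also gives the three secrecy theorems of Zewail and Yener, without invoking a secret sharing theorem.

**Index Terms**—Combination networks, caching relays, coded caching, alternating forms, secure delivery, secure caching.

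## I. Introduction

Coded caching uses memory filled before demands are known to make one transmission useful to many receivers. Maddah-Ali and Niesen [1] obtained this gain on a shared link by labeling packets with subsets of users and sending one sum for each subset that is one element larger.

Reference [2] studied coded caching in combination networks, where each user is attached to $r$ out of $h$ relays. Reference [3] improved the rates when $r$ divides $h$. Zewail and Yener [4] removed this condition and added caches at the relays. Their proof encodes each file with a maximum distance separable (MDS) code and cuts each coded symbol in two. One part is stored at a relay and routed. The other is delivered by the scheme of [1], using an ordering of that relay's users. The shortest account we know is [5, Sec. III-A], which presents the result as memory sharing between these two schemes. More elaborate placements can lower the first-hop rate further [5], [6].

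In this paper, we prove the main theorem of [4] with one code and one decoding identity. The signal that a relay needs depends on only a $1/r$ share of the library. The relay can therefore either receive that signal or store that share and compute it. The theorem is a mixture of these two options.

The ingredients have precedents. The multicast gain is that of [1], and coding across relays is from [4]. Giving users vectors in general position, so that every group of a prescribed size sees a classical placement, comes from hotplug caching [7], [8]. Tuninetti [9] has done this for every memory parameter using Reed–Muller codes. Our user placement may be that embedding in other coordinates, and we claim no priority for it. Exterior powers play a similar role in regenerating codes [10], [11]. Cached keys and randomized files are the secrecy tools of [12] and [13]. Our contribution is the resulting proof, which assumes no result from these works.

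Section II gives the model, and Section III proves the main theorem. Section IV treats secrecy. Section V compares the proofs, and Section VI concludes.

## II. System Model

### A. Network Model

A server is linked to relays $\Gamma_1,\dots,\Gamma_h$. For a fixed $1\le r<h$, there is one user $U_k$ for each set of $r$ relays. Thus there are $K=\binom hr$ users, and each relay serves $\hat K=\binom{h-1}{r-1}$ of them. We write $\mathcal N(\Gamma_j)$ for the users of relay $j$ and $\mathcal N(U_k)$ for the relays of user $k$. Links are noiseless and unicast.

### B. Caching Model

The server holds independent files $W_1,\dots,W_D$ of $F$ bits each.

**Definition 1 (Cache Placement).** Before demands are known, relay $j$ stores $NF$ bits $V_j$, and user $k$ stores $MF$ bits $Z_k$, all computed from the files.

**Definition 2 (Coded Delivery).** The demands $d_1,\dots,d_K$ are announced. The server sends $R_1F$ bits to each relay. From these bits and its cache, relay $j$ forms a message $Y_{j,k}$ of $R_2F$ bits for each $k\in\mathcal N(\Gamma_j)$. User $k$ must recover $W_{d_k}$ from $Z_k$ and its $r$ messages.

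The tuple $(M,N,R_1,R_2)$ is *achievable* if this can be done for all demands. Our schemes have zero error. As in [4], $F$ is large and we ignore rounding to whole blocks, which affects $O(1)$ bits. Convex combinations of achievable tuples are achievable by *memory sharing*, that is, by cutting the files into segments and running one scheme on each.

## III. A Coded Caching Scheme from the Leibniz Rule

Let $\mathbb F$ be a finite field of characteristic two with at least $K\ge h$ elements. Choose distinct $x_1,\dots,x_h\in\mathbb F$ and distinct $y_1,\dots,y_K\in\mathbb F$. Label relay $j$ and user $k$ with

$$a_j=(1,x_j,\dots,x_j^{r-1}),\qquad v_k=(1,y_k,\dots,y_k^{\hat K-1}).$$

By Vandermonde's determinant, *the labels of a user's relays form a basis of $\mathbb F^r$, and the labels of a relay's users form a basis of $\mathbb F^{\hat K}$.*

Let $\Lambda^t$ be the space of alternating $t$-linear forms on $\mathbb F^{\hat K}$, with $\Lambda^0=\mathbb F$ and $\Lambda^{-1}=0$. For $\omega\in\Lambda^t$ and $\phi\in\Lambda^1$, the contraction $\iota_k\omega\in\Lambda^{t-1}$ and the wedge product $\phi\wedge\omega\in\Lambda^{t+1}$ are

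$$\iota_k\omega=\omega(v_k,\cdot,\dots,\cdot),\qquad
(\phi\wedge\omega)(u_0,\dots,u_t)=\sum_{i=0}^t\phi(u_i)\,\omega(u_0,\dots,\widehat{u_i},\dots,u_t).$$

The hat marks an omitted argument, and no signs are needed in characteristic two. Setting $u_0=v_k$ gives the Leibniz rule

$$\iota_k(\phi\wedge\omega)=\phi(v_k)\,\omega+\phi\wedge\iota_k\omega. \tag{1}$$

A form in $\Lambda^t$ is freely specified by its values on the $t$-subsets of a basis. If the basis contains $v_k$, then $\iota_k\omega$ records exactly the values on the subsets containing $v_k$. Hence

$$\dim\Lambda^t=\binom{\hat K}{t},\qquad \dim\iota_k\Lambda^t=\binom{\hat K-1}{t-1}. \tag{2}$$

### A. Cache Placement Phase

Fix $t\in\{0,\dots,\hat K\}$. Working in blocks of $r\binom{\hat K}{t}$ field symbols, regard each file as a linear map $W_n:\mathbb F^r\to\Lambda^t$. User $k$ stores the composite maps

$$Z_k=\{\iota_kW_n:\ 1\le n\le D\}.$$

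### B. Coded Delivery Phase

For relay $j$, let $\{\phi_{j,l}\}$ be the basis dual to $\{v_l: l\in\mathcal N(\Gamma_j)\}$. Put

$$X_j=\sum_{l\in\mathcal N(\Gamma_j)}\phi_{j,l}\wedge W_{d_l}(a_j),\qquad Y_{j,k}=\iota_kX_j. \tag{3}$$

The relay obtains $X_j$ in one of two modes.

- In the *sending mode*, it stores nothing and receives $X_j$ from the server.
- In the *computing mode*, it stores $V_j=\{W_n(a_j):1\le n\le D\}$ and computes $X_j$ itself.

In either mode it sends $Y_{j,k}$ to user $k$. By (1),

$$\boxed{\,Y_{j,k}=W_{d_k}(a_j)+\sum_{l\in\mathcal N(\Gamma_j)}\phi_{j,l}\wedge\iota_kW_{d_l}(a_j).\,} \tag{4}$$

User $k$ can compute the sum from its cache, so it learns $W_{d_k}(a_j)$. The labels $a_j$ of its $r$ relays form a basis, so it learns $W_{d_k}$.

### C. Rates

By (2), the objects $Z_k$, $V_j$, $X_j$ and $Y_{j,k}$ take

$$Dr\binom{\hat K-1}{t-1},\qquad D\binom{\hat K}{t},\qquad \binom{\hat K}{t+1},\qquad \binom{\hat K-1}{t} \tag{5}$$

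symbols, respectively. Dividing by the file size $r\binom{\hat K}{t}$, the sending and computing modes achieve

$$P_t=\Big(\frac{Dt}{\hat K},\ 0,\ \frac{\hat K-t}{r(t+1)},\ \frac{\hat K-t}{r\hat K}\Big),\qquad
Q_t=\Big(\frac{Dt}{\hat K},\ \frac Dr,\ 0,\ \frac{\hat K-t}{r\hat K}\Big).$$

Let $\alpha=Nr/D$. By memory sharing, $\alpha Q_{t_1}+(1-\alpha)P_{t_2}$ is achievable. It satisfies $R_2=(1-M/D)/r$, because both of its terms do. Reading off the other coordinates proves the main theorem.

**Theorem 1** ([4, Theorem 1]). *Let $0\le N\le D/r$, let $t_1,t_2\in\{0,\dots,\hat K\}$, and let*

$$M=\frac{(t_1-t_2)Nr}{\hat K}+\frac{t_2D}{\hat K}.$$

*Then the rates*

$$R_1=\frac{\hat K-t_2}{r(t_2+1)}\Big(1-\frac{Nr}{D}\Big),\qquad R_2=\frac1r\Big(1-\frac MD\Big)$$

*are achievable, and so is the convex envelope of these points.* ∎

**Remark 1.** The statement in [4] also assumes $K\le D$ and $t_1\le\lfloor\hat KN/D\rfloor$. Neither assumption is needed.

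**Remark 2.** The placement never refers to the links. The same caches and rates therefore work for any links chosen after placement, provided each user has at least $r$ relays and each relay has at most $\hat K$ users. The labels at each relay are still independent, so the forms $\phi_{j,l}$ still exist.

### D. An Illustrative Example

Take $h=3$, $r=2$ and $t=1$, so that $K=3$ and $\hat K=2$. The proof uses only the basis property of the labels. We may thus work over $\mathbb F_2$ and use its three nonzero vectors of length two, both for the relays and for the users.

A file is a $2\times2$ binary matrix $W_n$, and user $k$ stores $W_nv_k$. A relay $j$ with users $k$ and $l$ forwards the single bit

$$a_j^{\mathsf T}W_{d_k}v_l+a_j^{\mathsf T}W_{d_l}v_k.$$

User $k$ cancels the second term. It already knows $a_j^{\mathsf T}W_{d_k}v_k$, so it obtains the row $a_j^{\mathsf T}W_{d_k}$. Its two relays supply two independent rows. Thus $M=D/2$ and $R_1=R_2=1/4$. If each relay stores the rows $a_j^{\mathsf T}W_n$, then $R_1=0$.

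## IV. Combination Networks with Secrecy Requirements

We now derive the secrecy theorems of [4] from the same code. Let $D\ge2$, and allow the server private randomness. Memory sharing with independent randomness on each segment preserves both requirements below, so convex envelopes remain achievable.

### A. Secure Delivery

Here all transmitted signals together must be independent of the files.

Draw independent uniform keys $\kappa_j\in\Lambda^{t+1}$, and replace $X_j$ by $X_j+\kappa_j$. User $k$ stores $\iota_k\kappa_j$ for each of its relays and subtracts it before using (4). Every signal is a function of $(X_j+\kappa_j)_{j=1}^h$, which is uniform whatever the files are. This proves secrecy.

The keys add $rR_2$ to the user memory, giving $M=1+(D-1)t/\hat K$. A computing relay also stores $\kappa_j$, so it needs

$$\frac1r\Big(D+\frac{\hat K-t}{t+1}\Big)\le\frac{D+\hat K-t}{r}$$

files of memory. Mix the computing mode at $t_1$, with weight $\beta$, and the sending mode at $t_2$.

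**Theorem 2** ([4, Theorem 3]). *Let $t_1,t_2\in\{0,\dots,\hat K\}$ and $\beta=Nr/(D+\hat K-t_1)\in[0,1]$. For $M=1+\frac{D-1}{\hat K}\big(\beta t_1+(1-\beta)t_2\big)$, secure delivery is achievable with*

$$R_1=(1-\beta)\frac{\hat K-t_2}{r(t_2+1)},\qquad R_2=\frac1r\Big(1-\frac{M-1}{D-1}\Big).\quad ∎$$

The formula for $M$ printed in [4] has $N+\hat K-t_1$ where its own memory count gives $D+\hat K-t_1$. We have used the latter.

### B. Secure Caching

Here the cache and messages of a user must be independent of the files it did not request.

Let $t<\hat K$, and let $e\in\Lambda^1$ be the first coordinate, so that $e(v_k)=1$ for all $k$. The subspace $\mathcal A=e\wedge\Lambda^{t-1}$ is spanned by the products of coordinates that contain $e$. It therefore has a complement $\mathcal C$ in $\Lambda^t$ of dimension $\binom{\hat K-1}{t}$.

Regard each file as a linear map $W_n:\mathbb F^r\to\mathcal C$. Run the scheme on $\tilde W_n=W_n+T_n$, where the $T_n:\mathbb F^r\to\mathcal A$ are independent uniform linear maps. A user recovers its file by projecting $\tilde W_{d_k}$ onto $\mathcal C$.

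By (1) and $\iota_k\iota_k=0$, we have $\iota_k(e\wedge\iota_k\omega)=\iota_k\omega$. Hence $\iota_k\mathcal A=\iota_k\Lambda^t$, and $\iota_k\tilde W_n$ is uniform whatever $W_n$ is. By (4), everything user $k$ sees is a function of $\tilde W_{d_k}$ and $\{\iota_k\tilde W_n:n\ne d_k\}$. These are jointly independent of the other files, which proves secrecy.

Dividing (5) by the new file size $r\binom{\hat K-1}{t}$, the sending mode achieves

$$\Big(\frac{Dt}{\hat K-t},\ 0,\ \frac{\hat K}{r(t+1)},\ \frac1r\Big).$$

The computing mode at $t=0$ achieves $(0,D/r,0,1/r)$, and we give it weight $\alpha$.

**Theorem 3** ([4, Theorem 4]). *Let $t\in\{0,\dots,\hat K-1\}$ and $\alpha=Nr/D\in[0,1]$. For $M=(1-\alpha)\frac{Dt}{\hat K-t}$, secure caching is achievable with*

$$R_1=\frac{(1-\alpha)\hat K}{r(t+1)},\qquad R_2=\frac1r.\quad ∎$$

### C. Secure Caching and Secure Delivery

Add the keys of Section IV-A to the scheme of Section IV-B. They are independent of everything else, so both secrecy arguments still apply. The user memory grows by $rR_2=1$, and a computing relay at $t=0$ needs $(D+\hat K)/r$ files of memory. Give that mode weight $\gamma$.

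**Theorem 4** ([4, Theorem 5]). *Let $t\in\{0,\dots,\hat K-1\}$ and $\gamma=Nr/(D+\hat K)\in[0,1]$. For $M=1+(1-\gamma)\frac{Dt}{\hat K-t}$, both requirements are achievable with*

$$R_1=\frac{(1-\gamma)\hat K}{r(t+1)},\qquad R_2=\frac1r.\quad ∎$$

Eliminating $t$ in Theorem 3 gives the expression in [4]. Eliminating it in Theorem 4 gives the expression in [4] with $-rND$ in place of $+rND$. The printed version corresponds to a value of $t$ that is no larger, so Theorem 4 implies it.

## V. Discussion

### A. Comparison with the Earlier Proofs

| Step | Earlier proofs | This proof |
|---|---|---|
| User cache | $r$ families of subset-labeled packets, one per relay | The maps $\iota_kW_n$ |
| Relay cache | A second scheme, based on routing | The relay computes the same $X_j$ |
| Forwarding | Select the sums whose labels contain the user | Apply $\iota_k$ |
| Decoding at one relay | Cancel packet by packet, then merge with cached packets | Identity (4) |
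| Secure caching | A cited secret sharing scheme | Rule (1) again |

The original argument is elementary, so the saving is in structure and bookkeeping rather than depth. The price is the language of alternating forms and a field of order about $K$ instead of $h$.

Two features of the original remain. First, evaluating $X_j$ on $t+1$ of the relay's user labels returns a sum of the type used in [1], although the proof never needs these coordinates. Second, the maps $W_n\mapsto W_n(a_j)$ form an MDS code. No proof can avoid such a code. At $N=D/r$, $M=0$ and $R_1=0$, any $r$ relays hold $DF$ bits in total and must determine the entire library.

### B. Networks without Relay Caches

When $N=0$, the MDS code and the large field can both be dropped.

In (3), the label $a_j$ may then depend on the user $l$. Decoding requires only that each user be served a basis of $\mathbb F^r$, so we assign the $r$ unit vectors to its $r$ relays.

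For the user labels, identify user $k$ with its set of relays. Let $v_k$ be the binary indicator vector of the $(r-1)$-subsets of $k$, which is its simplicial boundary. We use the standard fact that the boundaries of the sets containing a fixed $j$ form a basis of the span of all boundaries:

- They are independent, since among them only $v_k$ is nonzero at $k\setminus\{j\}$.
- They span. If $j\notin k$, the vectors of the $r$-subsets of $k\cup\{j\}$ sum to zero, and all these subsets except $k$ contain $j$.

The span thus has dimension $\hat K$, and Section III applies to it over $\mathbb F_2$.

**Proposition 1.** *For all $1\le r<h$ and $t\in\{0,\dots,\hat K\}$, the tuple $P_t$ is achieved by a binary linear scheme with $F=r\binom{\hat K}{t}$ bits.* ∎

## VI. Conclusion

We have proved the achievability theorem of Zewail and Yener from a basis property of node labels and the Leibniz rule. One code serves both the relay-cached and the server-delivered data, and its placement is independent of the links. Adding a random form to the signal or to the files gives the secrecy results.
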